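\documentclass[12pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\newcommand{\C}{\mathbb{C}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fdmod}{\text{-}\mathrm{mod^{fd}}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}

\title{A projective generator for perverse sheaves on a smooth toric variety}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Perverse sheaves on a smooth toric variety, constructible along the orbits, were identified by Guminov with finite-dimensional modules over a matrix algebra determined by the fan. In this paper, a short proof of this theorem is given. The direct image of the universal local system on the torus, cut off to the affine charts, provides a projective generator, and one Koszul complex computes its endomorphisms. The proof uses neither descent nor any earlier classification of perverse sheaves, even on the affine line. The equivariant version of the theorem is deduced as well.
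\end{abstract}

\section{Introduction}

A category of perverse sheaves is much easier to use once it has been presented by linear algebra data. Such presentations are often built in stages, by the gluing constructions of R.~MacPherson and K.~Vilonen \cite{MV} or of A.~Beilinson \cite{Bei}; see \cite{DHST} for a recent treatment of the latter by lax descent. Another method is to find a projective generator and compute its endomorphisms. Projective perverse sheaves are constructed in \cite{BGS} when the strata are affine spaces, and in \cite{CW} when they have finite fundamental groups. On a torus of positive dimension, however, no nonzero local system of finite rank is projective.

For smooth toric varieties, the known description was obtained by gluing. A.~Galligo, M.~Granger and Ph.~Maisonobe classified perverse sheaves on $\C^n$ with the normal crossings stratification \cite{GGM}, and D.~Dupont glued their quivers along the affine charts \cite{Dup}. S.~Guminov \cite{Gum} corrected the resulting relations and showed that the category attached to a regular fan $\Delta$ is that of finite-dimensional modules over an explicit algebra $A(\Delta)$. He attributes the one-dimensional case to A.~Bondal and T.~Logvinenko. His proof starts from the classification on $\C$ and reaches the affine charts by a theorem of V.~Lyubashenko on Deligne tensor products \cite{Lyu}, or else by \cite{GGM}. It then develops descent for $A(\Delta)$-modules through the Beck and B\'enabou--Roubaud theorems, and compares the two kinds of descent data. A second route indicated in \cite{Gum}, through the Cox construction, also begins with the classification on $\C^n$.

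This paper proves Guminov's theorem by the method of projective generators, and none of the results just listed is used. We allow stalks that are finitely generated over the group algebra of $\pi_1(T)$, where $T$ is the torus. Take the direct image of the universal local system on $T$, restrict it to the affine chart of a cone $\sigma$, and extend by zero. After a shift, this is an object $P_\sigma$, and we show that the sum of the $P_\sigma$ is a projective generator with endomorphism algebra $A(\Delta)^{\mathrm{op}}$. The equivalence is then a single $\Hom$ functor on the whole variety, so there are no local equivalences to match. Besides the basic operations on sheaves and the gluing of $t$-structures, the proof needs only the Koszul complex and Hilbert's syzygy theorem. In the last section we deduce Guminov's description of perverse sheaves equivariant for a closed subgroup of $T$. His result on the realization functor is independent of these two theorems and is not discussed.

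Several of the ideas come from elsewhere. On $\C$, our two objects are, up to shift, the complexes by which M.~Kashiwara and P.~Schapira define nearby and vanishing cycles \cite[\S 8.6]{KS}, and B.~Gammage and J.~Hilburn use the first of them as one of their generators in \cite{GH}. T.~Braden and V.~Lunts obtain enough injective perverse sheaves with unipotent monodromy on an affine toric variety by admitting infinite rank \cite{BL}. Working over the whole group algebra, with extensions of universal local systems as building blocks, is the method of universal monodromic sheaves on flag varieties \cite{Tay,EE}, and filtering projectives by standard objects is familiar from \cite{BGS}. What is added here is the family $P_\sigma$ for an arbitrary regular fan, and the direct computation that makes it a projective generator.

\subsection{Preliminaries and notation}

Varieties carry the analytic topology, and sheaves are sheaves of vector spaces over an arbitrary field $k$. All functors on sheaves are derived, and $\Hom$ between complexes is taken in the derived category. Local systems may have infinite rank. For a locally closed subset $Z$, the restriction of $F$ to $Z$ extended by zero is denoted by $F_Z$. An extension of complexes means the middle term of a distinguished triangle.

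Let $N$ be a lattice of rank $n$, let $\Delta$ be a regular fan in $N\otimes\mathbb{Q}$, and let $X$ be the corresponding smooth toric variety, with open torus $j\colon T=N\otimes\C^\times\hookrightarrow X$. We identify a cone with the set of its primitive generators. Thus every cone is part of a basis of $N$, and its faces are its subsets. A cone $\sigma$ determines an orbit $i_\sigma\colon O_\sigma\hookrightarrow X$ of dimension $d_\sigma=n-|\sigma|$ with a base point $x_\sigma$, as well as an open affine chart and an orbit closure
\[
U_\sigma=\bigcup_{\tau\subset\sigma}O_\tau,\qquad V_\sigma=\bigcup_{\tau\supset\sigma}O_\tau .
\]
We have $U_\sigma\cap U_\tau=U_{\sigma\cap\tau}$, and $V_\sigma$ is a smooth toric variety with torus $O_\sigma$; see \cite{Ful}. The category of perverse sheaves on $X$ for the middle perversity, constructible along the orbits and with finite-dimensional stalks, is denoted by $\Perv(X)$.

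Let $N_\sigma\subset N$ be the sublattice spanned by $\sigma$, and put
\[
R=k[N]=k[\pi_1(T)],\qquad R_\sigma=R/(1-v: v\in\sigma)=k[\pi_1(O_\sigma)].
\]
We identify local systems on $O_\sigma$ with $R_\sigma$-modules. The \emph{universal local system} $L_\sigma$ is the free module of rank one; on $T$ we write simply $L$. It equals $\pi_!k$, where $\pi$ is the universal covering of $O_\sigma$. Since $\pi_!$ is left adjoint to $\pi^*$ and the covering space is contractible, every bounded complex $E$ on $O_\sigma$ with locally constant cohomology satisfies
\begin{equation}\label{eq_universal}
\Hom(L_\sigma,E[m])=\cH^m(E)_{x_\sigma}.
\end{equation}

\section{Perverse sheaves on a smooth toric variety}

For a finite set $S\subset N$ put $f_S=\prod_{v\in S}(1-v)\in R$. Guminov's algebra is the following algebra of matrices over $R$, with rows and columns indexed by the cones:
\[
A(\Delta)=\{(a_{\sigma,\tau})_{\sigma,\tau\in\Delta}\ |\ a_{\sigma,\tau}\in f_{\sigma\setminus\tau}R\}.
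\]
It contains $R$ as the scalar matrices and is a finitely generated $R$-module, so it is noetherian.

\begin{Example}
For $X=\C$ we have $R=k[t^{\pm1}]$ and
\[
A(\Delta)=\begin{pmatrix}R&R\\(1-t)R&R\end{pmatrix}.
\]
The diagonal idempotents split a module into two spaces $\Psi$ and $\Phi$. The off-diagonal entries $1-t$ and $1$ give maps $\Psi\rightleftarrows\Phi$ whose two composites are $1-t$. This is the classical quiver of nearby and vanishing cycles. In the proof below, the two spaces attached to a perverse sheaf $F$ appear as $\Psi=\Hom(j_!L[1],F)$ and $\Phi=\Hom(j_*L[1],F)$.
\end{Example}

\begin{Theorem}[Guminov]\label{thm_main}
There is an equivalence between $\Perv(X)$ and the category $A(\Delta)\fdmod$ of finite-dimensional left $A(\Delta)$-modules.
\end{Theorem}

We first compute the direct image of a local system on $T$, which lets us enlarge $\Perv(X)$. We then exhibit a projective generator of the larger category.

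\subsection{Direct images of local systems}

For an $R$-module $M$ and a cone $\rho$, the group cohomology $H^m(N_\rho,M)$ is an $R_\rho$-module. It is the cohomology of the Koszul complex of the operators $1-v$, $v\in\rho$, on $M$, placed in degrees $0,\dots,|\rho|$. The topological input to the theorem is the following standard computation in polar coordinates.

\begin{Proposition}\label{prop_polar}
Let $M$ be a local system on $T$ and let $\rho\in\Delta$.
\begin{enumerate}
\item[(a)] The sheaf $\cH^m(i_\rho^*j_*M)$ is the local system $H^m(N_\rho,M)$, functorially in $M$.
\item[(b)] The adjunction map $(j_*M)_{V_\rho}\to i_{\rho*}i_\rho^*j_*M$ is an isomorphism.
\end{enumerate}
\end{Proposition}

\begin{proof}
Let $\iota$ be the inclusion of the interior into a topological manifold with boundary. It is a homotopy equivalence, so local systems on the interior extend to the whole manifold. Moreover, $E\cong\iota_*\iota^*E$ for every bounded complex $E$ with locally constant cohomology, because a half-ball and its interior are both contractible.

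It suffices to work in a chart $U_\sigma$ with $\sigma\supset\rho$. A basis of $N$ containing $\sigma$ gives
\[
U_\sigma=\C^\rho\times V,\qquad V=V_\rho\cap U_\sigma=\C^{\sigma\setminus\rho}\times(\C^\times)^{d_\sigma}.
\]
Replace each factor $\C$ by $[0,\infty)\times S^1$, mapped to $\C$ by $(r,z)\mapsto rz$. We obtain proper maps $q\colon\widetilde U\to U_\sigma$ and $q'\colon\widetilde V\to V$ from topological manifolds with boundary whose interiors are $T$ and $O_\rho$. If $\widetilde M$ is the extension of $M$ to $\widetilde U$, then $j_*M=q_*\widetilde M$ by the first paragraph.

We have $q^{-1}(V)=(S^1)^\rho\times\widetilde V$. Let $E$ be the direct image of $\widetilde M|_{q^{-1}(V)}$ under the projection to $\widetilde V$. Proper base change gives $(j_*M)|_V=q'_*E$. The cohomology sheaves of $E$ are the local systems $H^m((S^1)^\rho,\widetilde M)=H^m(N_\rho,M)$, on which the basis vectors outside $\rho$ act through $M$. Restricting to $O_\rho$ gives (a). By the first paragraph again, $E$ is a direct image from $O_\rho$. Hence so is $q'_*E$, which is (b).
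\end{proof}

Let $\cD$ be the full subcategory of the bounded derived category of sheaves on $X$ formed by the complexes $F$ such that each $\cH^m(i_\sigma^*F)$ is a local system, finitely generated over $R_\sigma$. It is triangulated, as the rings $R_\sigma$ are noetherian. Proposition~\ref{prop_polar}(a), applied to $V_\sigma$, shows that $i_{\sigma*}$ preserves this finiteness condition. It also shows that $i_{\sigma*}$ preserves finite-dimensionality of stalks.

For a nonzero $F\in\cD$, choose a minimal cone $\sigma$ with $i_\sigma^*F\ne0$ and form the triangle
\begin{equation}\label{eq_triangle}
F\longrightarrow i_{\sigma*}i_\sigma^*F\longrightarrow F'\longrightarrow F[1].
\end{equation}
By minimality, $F|_{U_\sigma}$ is supported on the closed orbit $O_\sigma$ of $U_\sigma$, so the first arrow is an isomorphism over $U_\sigma$. The closed support of $F'$ therefore contains fewer orbits than that of $F$.

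In particular, every object of $\cD$ is an iterated extension of direct images from orbits. The same applies to any open union of orbits in place of $X$. Thus the finiteness condition is preserved by $u_*$ for an inclusion $u$ of such open sets, and then by $i^!$ for the complementary closed inclusion $i$, in view of the triangle $i^!\to i^*\to i^*u_*u^*$. So the standard $t$-structures on the orbits, shifted by $d_\sigma$, can be glued one orbit at a time \cite[1.4.10]{BBD}. The result is a bounded $t$-structure on $\cD$ given by the usual conditions
\begin{align*}
\cD^{\leqslant0}&=\{F\ |\ \cH^m(i_\sigma^*F)=0\text{ for all }\sigma\text{ and }m>-d_\sigma\},\\
\cD^{\geqslant0}&=\{F\ |\ \cH^m(i_\sigma^!F)=0\text{ for all }\sigma\text{ and }m<-d_\sigma\}.
\end{align*}
Denote its heart by $\cP$ and its cohomology functors by ${}^p\cH^m$. By definition, $\Perv(X)$ is the full subcategory of objects of $\cP$ with finite-dimensional stalks.

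\subsection{The projective generator}

Define
\[
K=j_*L[n],\qquad P_\sigma=K_{U_\sigma},\qquad P=\bigoplus_{\sigma\in\Delta}P_\sigma .
\]
The elements $1-v$, $v\in\rho$, form a regular sequence in $R$. Hence $H^m(N_\rho,R)$ is $R_\rho$ for $m=|\rho|$ and zero otherwise, and Proposition~\ref{prop_polar} gives
\begin{equation}\label{eq_K}
i_\rho^*K\cong L_\rho[d_\rho],\qquad K_{V_\rho}\cong i_{\rho*}L_\rho[d_\rho].
\end{equation}
The ring $R=\End(L)$ acts on $K$, and by functoriality it acts on $i_\rho^*K$ through the quotient map $R\to R_\rho$. The first formula shows that $P\in\cD^{\leqslant0}$. Together with adjunction and \eqref{eq_universal}, it also gives
\begin{equation}\label{eq_costandard}
\Hom(P_\sigma,i_{\rho*}E[m])=
\begin{cases}
\cH^{m-d_\rho}(E)_{x_\rho}&\text{if }\rho\subset\sigma,\\
0&\text{otherwise,}
\end{cases}
\end{equation}
for any bounded complex $E$ on $O_\rho$ with locally constant cohomology.

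The next proposition is the main computation. It shows where the divisibility conditions in $A(\Delta)$ come from.

\begin{Proposition}\label{prop_end}
For all $\sigma,\tau\in\Delta$ we have $\Hom(P_\sigma,P_\tau[m])=0$ if $m\neq0$. Restriction to $T$ identifies $\Hom(P_\sigma,P_\tau)$ with the ideal $f_{\sigma\setminus\tau}R$ of $R=\End(L)$. Consequently $\End(P)^{\mathrm{op}}=A(\Delta)$.
\end{Proposition}

\begin{proof}
By adjunction these groups can be computed on $U_\sigma$. So assume $X=U_\sigma$, and put $U=U_{\sigma\cap\tau}$ and $S=\sigma\setminus\tau$. We must compute $\Hom(K,K_U[m])$.

The complement of $U$ is the union of the divisors $V_{\{v\}}$, $v\in S$. Their intersections are the $V_\rho$ with $\rho\subset S$, so there is a Mayer--Vietoris resolution
\[
0\to k_U\to k_X\to\bigoplus_{\rho\subset S,\,|\rho|=1}k_{V_\rho}\to\bigoplus_{\rho\subset S,\,|\rho|=2}k_{V_\rho}\to\dots\to k_{V_S}\to0 .
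\]
Tensoring it with $K$, we obtain a spectral sequence
\[
E_1^{a,b}=\bigoplus_{\rho\subset S,\,|\rho|=a}\Hom(K,K_{V_\rho}[b])\ \Longrightarrow\ \Hom(K,K_U[a+b]).
\]
By \eqref{eq_K} and adjunction, $\Hom(K,K_{V_\rho}[b])=\Hom(L_\rho,L_\rho[b])$. By \eqref{eq_universal} this vanishes for $b\ne0$. For $b=0$ it is the cyclic $R$-module $R_\rho$, generated by the restriction map $K\to K_{V_\rho}$. Further restriction takes generators to generators. Thus $E_1$ is the single row
\[
R\to\bigoplus_{\rho\subset S,\,|\rho|=1}R_\rho\to\bigoplus_{\rho\subset S,\,|\rho|=2}R_\rho\to\dots\to R_S,
\]
whose differentials are alternating sums of quotient maps.

Complete $S$ to a basis of $N$. The row is the tensor product over $k$ of the two-term complexes $k[v^{\pm1}]\to k$, $v\mapsto1$, for $v\in S$, and of the Laurent polynomial ring in the other basis vectors. Each of these maps is surjective with kernel $(1-v)$. Hence the cohomology of the row is the ideal $f_SR$, in degree zero. The edge map $\Hom(K,K_U)\to\Hom(K,K)=R$ agrees with restriction to $T$, since $K_U\to K$ is the identity there.

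Finally, record a morphism $P_\sigma\to P_\tau$ by placing its restriction to $T$ in row $\sigma$ and column $\tau$. Restriction respects composition, so the matrix of $\psi\circ\varphi$ is the matrix of $\varphi$ times the matrix of $\psi$.
\end{proof}

For $F\in\cD$ put
\[
h^m(F)=\Hom(P,F[m]).
\]
Precomposition makes this a left $A(\Delta)$-module, and in particular an $R$-module.

\begin{Proposition}\label{prop_vanishing}
Let $F\in\cD^{\leqslant0}$. Then the $R$-modules $h^m(F)$ are finitely generated for all $m$ and vanish for $m>0$.
\end{Proposition}

\begin{proof}
Let $\cC$ be the class of objects of $\cD$ for which the conclusion holds. It is closed under extensions, direct summands and the shift $[1]$, and therefore under cones. It contains every $P_\sigma$ by Proposition~\ref{prop_end}.

The object $K_{O_\sigma}$ is the cone of $K_{U_\sigma\setminus O_\sigma}\to P_\sigma$, and the source of this map is an iterated extension of the $K_{O_\tau}$ with $\tau\subsetneq\sigma$. By induction on $|\sigma|$, the class $\cC$ contains all the objects $K_{O_\sigma}\cong i_{\sigma!}L_\sigma[d_\sigma]$. By Hilbert's syzygy theorem, a finitely generated module $M$ over the Laurent polynomial ring $R_\sigma$ has a finite resolution by finitely generated projective modules. Hence $i_{\sigma!}M[d_\sigma]\in\cC$. Every object of $\cD^{\leqslant0}$ is an iterated extension of objects $i_{\sigma!}M[d_\sigma+m]$ with $m\geqslant0$, and so lies in $\cC$.
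\end{proof}

\begin{Proposition}\label{prop_detect}
Let $F\in\cD$.
\begin{enumerate}
\item[(a)] If all $h^m(F)$ vanish, then $F=0$.
\item[(b)] The stalks of $F$ are finite-dimensional if and only if all $h^m(F)$ are finite-dimensional.
\end{enumerate}
\end{Proposition}

\begin{proof}
Suppose $F\ne0$, and take $\sigma$ and $F'$ as in \eqref{eq_triangle}. As $F$ and $i_{\sigma*}i_\sigma^*F$ agree over $U_\sigma$, formula \eqref{eq_costandard} gives
\[
\Hom(P_\sigma,F[m])=\cH^{m-d_\sigma}(F)_{x_\sigma}.
\]
This is nonzero for some $m$, which proves (a). It also shows that either condition in (b) forces $i_\sigma^*F$ to have finite-dimensional stalks. In that case $i_{\sigma*}i_\sigma^*F$ satisfies both conditions, the first by Proposition~\ref{prop_polar}(a) and the second by \eqref{eq_costandard}. Each condition then holds for $F$ exactly when it holds for $F'$, and (b) follows by induction on the number of orbits in the support.
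\end{proof}

What remains is the usual Morita argument.

\begin{proof}[Proof of Theorem~\ref{thm_main}]
The functors $h^m$ vanish on $\cD^{\leqslant0}$ for $m>0$, by Proposition~\ref{prop_vanishing}. They vanish on $\cD^{\geqslant0}$ for $m<0$, because $P\in\cD^{\leqslant0}$. Hence $h=h^0$ is exact on $\cP$, and the truncation triangles give
\[
h^m(F)=h({}^p\cH^mF)\qquad\text{for all }F\in\cD.
\]
By Proposition~\ref{prop_detect}(a), $h$ kills no nonzero object of $\cP$. Since $h^m(P)=0$ for $m\ne0$, we get ${}^p\cH^mP=0$ for $m\neq0$, that is, $P\in\cP$.

Let $F\in\cP$. The module $h(F)$ is finitely generated, and a choice of generators gives a map $P^a\to F$ whose cokernel is killed by $h$, and so is zero. Doing the same for the kernel, we obtain a presentation $P^b\to P^a\to F\to0$. For any $F_1\in\cP$, the map
\[
\Hom(F,F_1)\to\Hom_{A(\Delta)}(h(F),h(F_1))
\]
is bijective when $F=P$, since $h(P)=A(\Delta)$. By the presentation and left exactness it is bijective for all $F$. Conversely, a finitely generated module is the cokernel of a map $A(\Delta)^b\to A(\Delta)^a$. This map is $h(\varphi)$ for some $\varphi\colon P^b\to P^a$, and the module is $h(\operatorname{coker}\varphi)$.

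Thus $h=\Hom(P,-)$ is an equivalence from $\cP$ to finitely generated left $A(\Delta)$-modules. By Proposition~\ref{prop_detect}(b), it restricts to an equivalence $\Perv(X)\cong A(\Delta)\fdmod$.
\end{proof}

\section{Equivariant perverse sheaves}

Let $G\subset T$ be a closed algebraic subgroup, and put $N'=\pi_1(T/G)$. The map $N\to N'$ makes $k[N']$ an $R$-algebra. Following \cite{Gum}, set
\[
A_G(\Delta)=A(\Delta)\otimes_Rk[N'].
\]
For any group acting on $X$ we write $a$ for the action map and $p$ for the projection to $X$. An object of $\Perv_G(X)$ is a sheaf $F\in\Perv(X)$ with an isomorphism $\alpha\colon p^*F\to a^*F$ on $G\times X$ satisfying the cocycle condition. Morphisms are the morphisms of perverse sheaves that commute with $\alpha$.

We shall need two standard facts.
\begin{enumerate}
\item[(i)] Let $B$ be a finite-dimensional real affine space and $p\colon B\times X\to X$ the projection. Then $p^*$ is fully faithful on bounded derived categories, and its essential image consists of the complexes whose cohomology sheaves are locally constant on the fibres of $p$ \cite[Proposition 2.7.8]{KS}. Thus morphisms between such complexes correspond bijectively to morphisms between their restrictions to any one slice $\{\xi\}\times X$.
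\item[(ii)] Morphisms between two perverse sheaves, taken over varying open sets, form a sheaf \cite[2.1.21--2.1.22]{BBD}. Thus they correspond bijectively to the invariant morphisms between the pullbacks to a Galois covering.
\end{enumerate}

The idea is to compare $\alpha$ with the canonical monodromy, which goes back to J.-L.~Verdier \cite{Ver}; see also \cite[\S5]{EE}. The group $\ft=N\otimes\C$ acts on $X$ through $\ft/N=T$. For $F\in\cD$, the cohomology sheaves of $a^*F$ are locally constant on each $\ft\times\{x\}$. By (i) there is a unique isomorphism $\theta\colon p^*F\to a^*F$ on $\ft\times X$ which is the identity on $\{0\}\times X$. It is natural in $F$, and by (i) for $B=\ft\times\ft$ its slices $\theta_\xi\colon F\to\xi^*F$ satisfy
\[
\theta_{\xi+\eta}=\eta^*\theta_\xi\circ\theta_\eta .
\]

For $v\in N$ we obtain an automorphism $\theta_v$ of the identity functor of $\cD$. On a local system on $T$ it is parallel transport along the loop $v$. So on $P$ it is the scalar matrix $v$, by Proposition~\ref{prop_end}. Naturality gives $\theta_v\circ\varphi=\varphi\circ\theta_v$ for every $\varphi\colon P\to F$, and therefore
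\begin{equation}\label{eq_monodromy}
h(\theta_v)\text{ is multiplication by }v\in R\text{ on }h(F).
\end{equation}

\begin{Theorem}[Guminov]
There is an equivalence between $\Perv_G(X)$ and $A_G(\Delta)\fdmod$.
\end{Theorem}

\begin{proof}
Let $\widetilde G\subset\ft$ be the preimage of $G$. It is a covering of $G$ with group $N$, and its components are affine spaces. Since $T/G=\ft/\widetilde G$, we have $\pi_0(\widetilde G)=N'$, and the inclusion $N\subset\widetilde G$ induces the given map $N\to N'$.

Fix $F\in\Perv(X)$. By (ii), an equivariant structure on $F$ amounts to an $N$-invariant isomorphism $\alpha\colon p^*F\to a^*F$ on $\widetilde G\times X$ satisfying the cocycle condition. By (i), the isomorphisms $p^*F\to a^*F$ on $\widetilde G\times X$ correspond to the functions $\chi\colon N'\to\Aut(F)$, by the rule
\[
\alpha_\xi=\theta_\xi\circ\chi(\xi)^{-1},\qquad \xi\in\widetilde G,
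\]
and both conditions on $\alpha$ can be checked on slices. By naturality of $\theta_\eta$,
\[
\eta^*\alpha_\xi\circ\alpha_\eta=\theta_{\xi+\eta}\circ\chi(\xi)^{-1}\circ\chi(\eta)^{-1}.
\]
So the cocycle condition $\alpha_{\xi+\eta}=\eta^*\alpha_\xi\circ\alpha_\eta$ says that $\chi$ is a homomorphism. When it holds, $\alpha_{\xi+v}=\alpha_\xi\circ\alpha_v$ for $v\in N$. Invariance under $N$ then says that $\alpha_v=\id$, that is, $\chi(v)=\theta_v$. Again by naturality of $\theta$, a morphism of perverse sheaves commutes with $\alpha$ if and only if it commutes with $\chi$.

By Theorem~\ref{thm_main} and \eqref{eq_monodromy}, $\Perv_G(X)$ is therefore equivalent to the category of finite-dimensional $A(\Delta)$-modules with a commuting action of $N'$ in which the image of each $v\in N$ acts as the scalar matrix $v$. These are the finite-dimensional modules over $A(\Delta)\otimes_Rk[N']$.
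\end{proof}

\end{document}
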